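\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\del}{\partial}
\newcommand{\ord}{\mathbf o}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Spectral Order and Giroux Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

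\begin{abstract}
The spectral order of a contact 3--manifold measures how soon its contact Ozsv\'ath--Szab\'o invariant dies in a spectral sequence. We prove the conjecture that positive Giroux torsion forces the spectral order to be at most one, and we show that this bound is attained whenever the contact structure is hypertight. More generally, planar $k$--torsion forces the spectral order to be at most $k$. We also bound the spectral order from below in terms of Reeb orbits, and deduce that it takes every nonnegative integer value. The last two results settle a question and a conjecture of Kutluhan, Mati\'c, Van Horn-Morris and Wand.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A contact 3--manifold $(Y,\xi)$ has positive \emph{Giroux torsion}, written $\Tor(Y,\xi)>0$, when it contains a copy of
\[
\T_1=\bigl(T^2\times[0,1],\ \ker(\cos(2\pi z)\,dx-\sin(2\pi z)\,dy)\bigr).
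\]
Lisca and Stipsicz \cite{LS} showed that the contact Ozsv\'ath--Szab\'o invariant $c(Y,\xi)$ vanishes if $HF_{red}(Y)=0$ and the torsion is at least two (at least one if $b_1(Y)\le1$). Ghiggini, Honda and Van Horn-Morris \cite{GHV} then proved that $\Tor(Y,\xi)>0$ suffices on any $Y$. No smaller amount of twisting does, even along a separating torus, by work of Min and Varvarezos \cite{MV}; see also \cite{CM}.

What can still be sharpened is the conclusion. Kutluhan, Mati\'c, Van Horn-Morris and Wand \cite{KMVW} filtered the Heegaard Floer differential by the topological complexity of the curves it counts. The stage at which the contact generator dies is the \emph{spectral order} $\ord(Y,\xi)\in\{0,1,\dots,\infty\}$. It is zero for overtwisted structures and infinite for Stein fillable ones. The strongest vanishing theorem known in these terms is due to Juh\'asz and Kang, whose computation was corrected by Orbegozo Rodriguez.

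\begin{thm}[\cite{JK,OR}]\label{t:quoted}
If $\Tor(Y,\xi)>0$ then $\ord(Y,\xi)\le2$. \qed
\end{thm}

The analogy with the algebraic torsion of Latschev and Wendl \cite{LW} predicts a better bound.

\begin{conj}[cf.\ \cite{KMVW,JK,OR}]\label{c:one}
If $\Tor(Y,\xi)>0$ then $\ord(Y,\xi)\le1$.
\end{conj}

As observed in \cite{OR}, the chain used there to prove Theorem~\ref{t:quoted} cannot give this bound. Our first result proves the conjecture and shows that it is optimal. Below, $Y$ is closed and connected, contact structures are positive and cooriented, and coefficients are in $\F=\Z/2\Z$. A contact structure is \emph{hypertight} if it has a contact form without contractible Reeb orbits.

\begin{thm}\label{t:main}
If $\Tor(Y,\xi)>0$ then $\ord(Y,\xi)\le1$. If moreover $\xi$ is hypertight then $\ord(Y,\xi)=1$.
\end{thm}

\begin{rem}
For example, the structure $\ker(\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy)$ on $T^3$ has spectral order exactly one for every $n\ge2$. Hypertight structures with positive torsion exist on every irreducible toroidal $Y$ \cite{CH,BC}. We know of no earlier example with $0<\ord<\infty$.
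\end{rem}

Giroux torsion is an instance of Wendl's planar $1$--torsion \cite{We}, recalled in Section~\ref{s:second}. The next result answers a question of \cite[\S1]{KMVW}.

\begin{thm}\label{t:planar}
If $(Y,\xi)$ has planar $k$--torsion then $c(Y,\xi)=0$ and $\ord(Y,\xi)\le k$.
\end{thm}

Since $\ord$ is a minimum over all supporting open books and all systems of arcs, lower bounds need a different idea.

\begin{defn}
For a contact form $\la$ on $Y$, let $\rho(\la)\in\{0,1,\dots,\infty\}$ be the infimum of $g+b-1$ over all maps to $Y$ of compact, connected, oriented surfaces of genus $g$ with $b\ge1$ boundary components, each of which is sent to a positive multiple of a closed Reeb orbit.
\end{defn}

\begin{thm}\label{t:lower}
Every contact form $\la$ for $\xi$ satisfies $\ord(Y,\xi)\ge\rho(\la)$. If $(Y,\xi)$ has an exact symplectic filling then $\ord(Y,\xi)=\infty$.
\end{thm}

It is conjectured in \cite[\S1]{KMVW} that contact structures with vanishing invariant realize infinitely many spectral orders. In fact they realize all finite ones, and Theorem~\ref{t:planar} is sharp for every $k$.

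\begin{thm}\label{t:values}
For every $k\ge0$ there is a contact 3--manifold $(Y_k,\xi_k)$ with planar $k$--torsion such that $c(Y_k,\xi_k)=0$ and $\ord(Y_k,\xi_k)=k$.
\end{thm}

For the upper bounds we use, as does \cite{OR}, the open books of Klukas \cite{Kl}. The chain we construct imitates the product of one hyperbolic and $k$ elliptic orbits which kills the contact class in \cite{We,LW}. The lower bound comes from a relative invariant in the style of Seidel \cite{Se}, defined on a cobordism akin to those of Colin, Ghiggini and Honda \cite{CGH}. The idea of limiting degenerations by topological complexity goes back to Hutchings' appendix to \cite{LW}.

Section~\ref{s:second} reviews the spectral order and planar torsion. In Section~\ref{s:third} we reduce planar torsion to a model and study its chain complex. Section~\ref{s:fourth} contains the proofs of Theorems~\ref{t:main}, \ref{t:lower} and~\ref{t:values}. Theorem~\ref{t:planar} requires one more computation, which is given in Section~\ref{s:fifth} and is not used elsewhere.

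\section{Spectral order and planar torsion}\label{s:second}

\subsection*{The filtered complex}

Let $(S,\phi)$ be an open book supporting $(Y,\xi)$, and let $\ba$ be a set of $n$ disjoint, properly embedded arcs in $S$. Attach a 1--handle to $S$ at the endpoints of each $s\in\ba$, and call the resulting oriented surface $\Si$. Push the ends of $\phi(s)$ slightly in the direction of $\del S$. Then close up $s$ and $\phi(s)$ to curves $\al_s$ and $\be_s$ which cross once in the handle, at a point $x_s$.

If $\ba$ contains a basis of arcs, this is the usual Heegaard diagram of $-Y$, with discs around the basepoints removed. In general it is the diagram of a partial open book \cite{HKM}. The latter describes a contact submanifold $N(\ba)\subset Y$ with convex boundary, whose interior misses each binding component on which no arc ends. In both cases $\bx=\{x_s\}$ represents the contact invariant.

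A point of $\be_s\cap\al_t$ has \emph{type} $st$. A generator $\by$ thus determines a permutation of $\ba$, whose number of cycles is denoted by $|\by|$. Domains vanish near $\del\Si$, and the boundary of a domain from $\by$ to $\by'$ runs from $\by$ to $\by'$ along the $\al$--curves. Two opposite sectors at $x_s$ reach $\del\Si$, with the following well known consequence:
\begin{equation}\label{e:persist}
\text{if $D\ge0$ goes from $\by$ to $\by'$ and $x_s\in\by$, then $x_s\in\by'$ and $D=0$ near $x_s$.}
\end{equation}
We call $s$ \emph{active} in $\by$ if $x_s\notin\by$, and we usually omit the points $x_s$ when writing generators.

For a domain $D$ from $\by$ to $\by'$, with Maslov index $\operatorname{ind}(D)$ and Euler measure $e(D)$, set
\[
J_+(D)=\operatorname{ind}(D)-2e(D)+|\by|-|\by'|.
\]
This quantity is additive. Suppose that $D$ is represented by an embedded holomorphic curve $C$ in the sense of \cite{Li}. Let $\widehat C$ be obtained by joining, for each $s$, the $\al_s$--edge of $C$ to its $\be_s$--edge with a band. The boundary circles of $\widehat C$ correspond to the cycles of $\by$ and of $\by'$, and by \cite[\S2]{KMVW}
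\begin{equation}\label{e:weight}
\tfrac12J_+(D)=\tfrac12\bigl(n-\chi(C)+|\by|-|\by'|\bigr)=\sum_i(g_i+b_i-1).
\end{equation}
Here the $i$--th component of $\widehat C$ has genus $g_i$ and $b_i\ge1$ boundary circles coming from $\by$.

For an admissible diagram, let $\del_\hbar$ be the differential over $\F[\hbar]$ which counts each curve with the factor $\hbar^{J_+/2}$. Then $o(S,\phi,\ba)$ is the least $k$ such that
\[
\hbar^k\bx\in\operatorname{im}\del_\hbar\pmod{\hbar^{k+1}},
\]
and $\ord(Y,\xi)$ is the minimum over all supporting $(S,\phi)$ and all $\ba$ containing a basis. We shall use these facts:
\begin{itemize}
\item If $\ba$ contains a basis, $o(S,\phi,\ba)$ depends neither on the generic almost complex structure nor on the admissible representative of the isotopy class of $\phi$ \cite[\S3]{KMVW}.
\item If $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian surgery, then $\ord(Y,\xi)\le\ord(Y',\xi')$ \cite{KMVW}, and $c(Y',\xi')=0$ implies $c(Y,\xi)=0$ \cite{OS3}.
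\item If $N(\ba)$ embeds in $(Y',\xi')$, then $\ord(Y',\xi')\le o(S,\phi,\ba)$ \cite{JK}. If moreover $\bx$ is a boundary, then $c(Y',\xi')=0$ \cite{HKM}.
\end{itemize}

\subsection*{Binding sums and planar torsion}

A binding component can be \emph{blown up} to a boundary torus whose characteristic foliation consists of meridians. Gluing two such tori, matching the meridians and the page framings, gives the \emph{binding sum}. Take finitely many open books with their contact structures, sum some pairs of binding components, and blow up some others. A connected manifold obtained in this way is a \emph{planar $k$--torsion domain} \cite{We} if:
\begin{itemize}
\item one page $P$ is planar with $k+1$ boundary components, each of which is either summed or left as a binding component;
\item there are at least two open books;
\item the manifold is not \emph{symmetric}, that is, it is not the sum along all binding components of two open books with diffeomorphic pages, one with the other.
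\end{itemize}
A contact manifold containing such a domain has \emph{planar $k$--torsion}. Planar $0$--torsion is equivalent to overtwistedness, and Giroux torsion implies planar $1$--torsion \cite{We}.

A \emph{neck} is a four--holed sphere with boundary $\ga\cup d\cup d'\cup\ga'$, together with a curve $f$ separating $\ga\cup d$ from $d'\cup\ga'$. We write $\tau$ for right--handed Dehn twists.

\begin{thm}[Klukas \cite{Kl}]\label{t:klukas}
A binding sum is supported by the following open book. Collars of the two boundary components are replaced by a neck, attached along $\ga$ and $\ga'$, and the monodromy is multiplied by $\tau_\ga^{-1}\tau_d\,\tau_f^{-2}\,\tau_{d'}\tau_{\ga'}^{-1}$. The other binding components are unaffected. \qed
\end{thm}

\section{Auxiliary results}\label{s:third}

\subsection*{Reduction to a model}

Let $Q$ be the page of an open book, and let $t\in\R/\Z$ be the coordinate on the base of its mapping torus. There the contact structure is $\ker(dt+\ep\la_t)$, where $\ep>0$ is small and the $\la_t$ are Liouville forms on $Q$. Fix collars $[-1,0]\times\R/\Z$ of the boundary components, with coordinates $(r,\theta)$, on which the monodromy is the identity.

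\begin{lem}\label{l:collar}
Let $\Gamma$ be a union of components of $\del Q$. Suppose that $\Gamma\ne\del Q$ or that $Q$ has positive genus. Then, after an isotopy, the contact structure is $\ker(dt+\ep(1+2r)\,d\theta)$ over the whole collar of $\Gamma$.
\end{lem}

\begin{proof}
We may assume that $\la_t=(1+2r)\,d\theta$ near $\Gamma$. We look for families of 1--forms $\kappa_t$ and $\la'_t$, compatible with the monodromy, such that $\kappa_t$ is closed and vanishes on the collars, $\la'_t$ equals $\la_t$ near $\del Q$ and $(1+2r)\,d\theta$ on the collar of $\Gamma$, and
\[
d\la'_t+\dot\kappa_t\wedge\kappa_t>0 .
\]
Given $\kappa_t$, these conditions on $\la'_t$ are convex. The only obstruction to them is Stokes' theorem on the complement of the collar of $\Gamma$. If $\Gamma\neq\del Q$, we remove it by taking $\kappa_t=0$ and starting from forms $\la_t$ with a large period on $\del Q\setminus\Gamma$.

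If $Q$ has positive genus, it suffices to make $\int_Q\dot\kappa_t\wedge\kappa_t$ large for all $t$. The first cohomology groups of the capped pages form a flat symplectic vector bundle over the circle. Choose a compatible complex structure $I_t$ and a nowhere zero section $v_t$. Represent the section $e^{2\pi NtI_t}v_t$ by closed forms $\kappa_t$ vanishing on the collars. The integral is then $\pm2\pi N|v_t|^2+O(1)$, so a suitable integer $N$ works.

Now set $\al_s=dt+s\sqrt\ep\,\kappa_t+\ep\bigl((1-s^2)\la_t+s^2\la_t'\bigr)$ for $s\in[0,1]$. Then
\[
\al_s\wedge d\al_s=\ep\,dt\wedge\bigl((1-s^2)\,d\la_t+s^2(d\la'_t+\dot\kappa_t\wedge\kappa_t)\bigr)+O(\ep^{3/2}).
\]
For small $\ep$ this is a path of contact forms, constant near the boundary. Apply Gray's theorem.
\end{proof}

Let $P$ be planar with boundary $\ga_0\cup\dots\cup\ga_k$, where $k\ge1$. A \emph{model page of order $k$} is a surface $S$ obtained by attaching along each $\ga_j$ a piece of one of the following kinds:
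\begin{enumerate}
\item[(i)] an annulus;
\item[(ii)] a neck with $\ga=\ga_j$, followed by a pair of pants with boundary $\ga'\cup d''\cup B$;
\item[(iii)] a neck with $\ga=\ga_j$ and $\ga'=\ga_{j'}$, which serves two indices at once.
\end{enumerate}
The piece at $\ga_0$ must be of kind (ii). The \emph{model monodromy} $\phi$ depends on integers $m_0$ and $m$. It is the product of $\tau_{\ga_0}^{m_0}\prod_{j\ge1}\tau_{\ga_j}^m$, of $\tau_d\tau_f^{-2}\tau_{d'}$ for each neck, and of $\tau_{\ga'}^m\tau_{d''}$ for each piece of kind (ii). The \emph{model} is the contact manifold supported by $(S,\phi)$, with the binding components $B$ removed.

\begin{prop}\label{p:model}
Let $(Y,\xi)$ be tight with planar $k$--torsion. There are a model page of order at most $k$ and an integer $m_0$ such that, for all large $m$, the model embeds in a manifold obtained from $(Y,\xi)$ by Legendrian surgeries. Pieces of kind {\rm(iii)} occur only if the planar open book is summed with itself.
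\end{prop}

\begin{proof}
Suppose that another page $Q$ is planar and has all its boundary components summed with $P$. As the domain is not symmetric, $Q$ has fewer than $k+1$ boundary components. In this case we let $Q$ play the role of $P$; its only neighbour has a boundary component which is not summed with $Q$. We may therefore assume that Lemma~\ref{l:collar} applies to every page $Q\ne P$ adjacent to $P$, with $\Gamma$ the part of $\del Q$ which is summed with $P$. By tightness, $P$ is not a disc.

For a large integer $N$, the torus $\ep(1+2r)=-1/N$ over a collar of $\Gamma$ is foliated by closed curves meeting each page once. The layer between it and the summing torus is an open book with annular page and both binding components blown up. Hence $Y$ contains the sum of the planar open book with at least one annular open book, and possibly with itself, minus the free binding components of the annuli.

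Apply Theorem~\ref{t:klukas}, and stabilize positively along a boundary parallel arc at each free component. This is a connected sum with the positive Hopf link. It creates the pair of pants in (ii), and $B$ is transversely isotopic to the old component.

Finally, right--handed twists along homologically nontrivial curves of the page can be added by Legendrian surgeries away from the binding. The mapping class group of $P$ is generated by the boundary twists and by twists along curves enclosing two holes. By the generalized lantern relation, the inverse of each of the latter is a product of right--handed twists and of powers of boundary twists. So we can turn the monodromy on $P$ into a product of powers of boundary twists. We then raise the exponents at the curves $\ga_j$, $j\ge1$, and $\ga'$ to any large $m$.
\end{proof}

\subsection*{A Heegaard diagram for the model}

We call the pieces attached along $\ga_1,\dots,\ga_k$ the \emph{blocks}, and the rest of $S$ the \emph{centre}. The twists along $\ga_1,\dots,\ga_k$ are supported in the blocks. Write $d_0,d_0'$ for the holes of the neck at $\ga_0$.

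Draw a neck as $\R/\Z\times[-1,2]$, with $\ga$ at the bottom, $\ga'$ at the top, and small holes $d$ at $(0,0)$ and $d'$ at $(0,1)$. Let $u$ and $v$ be the segments from $(0,0)$ to $(0,1)$ and to $(-1,1)$. Let $c$ go straight down from $d$, and $c'$ straight up from $d'$. Our system $\ba$ consists of the following arcs:
\begin{itemize}
\item the arc $u$ of the neck at $\ga_0$, which we call $a$;
\item for each $j\ge1$, an arc $c_j$ from $d_0$ across $P$ and through $\ga_j$, which ends on $\del S$ in case (i), and ends as $c$ (or as $c'$, if $\ga_j=\ga'$) otherwise;
\item the arcs $u$ and $v$ of each block of kind (ii) or (iii);
\item in each block of kind (ii), the arc $c'$, continued to $d''$;
\item in each block of kind (iii), a parallel copy $w$ of $u$, on its right.
\end{itemize}

Consider the neck of a block, ignoring $w$ for now. Away from the holes, $\phi(u)$ and $\phi(v)$ are the segments from $(0,0)$ to $(-2,1)$ and to $(-3,1)$. Near each hole the images of the arcs spiral outwards, clockwise, through less than a full turn. The picture is invariant under the rotation by $\pi$ about $(0,\frac12)$, whose action we denote by a prime. Starting from $d$, the curves meet the intersection points in the following order:
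\[
\begin{array}{ll}
\al_u:\ p,\ [cu],\ r,\ y_u,\ r',\ [c'u],\ p' \qquad&\be_u:\ [uc],\ y_u,\ [uc']\\
\al_v:\ [cv],\ y_v,\ [c'v] &\be_v:\ p,\ [vc],\ r,\ y_v,\ r',\ [vc'],\ p'\\
\al_c:\ [uc],\ [vc],\ z_1,\ z_2,\dots&\be_c:\ [cv],\ [cu],\ z_1,\ z_2,\dots
\end{array}
\]
Here $[st]$ has type $st$, and the $z_i$ come from $\tau_\ga^m$. The points $p,r,r',p'$ have type $vu$, and no point has type $uv$.

The segments of $\al_u$ and $\be_v$ between $p$ and $r$ form a loop parallel to $\ga$. Between this loop and its rotated copy, the regions which miss $\del\Si$ are the following four rectangles and one hexagon, together with their rotated copies:
\begin{gather*}
R_1:\ p\,[cv]\to x_v[cu],\qquad R_2:\ p\,[uc]\to x_u[vc],\\
R_3:\ [cu]\,y_v\to[cv]\,r,\qquad R_4:\ [vc]\,y_u\to[uc]\,r,\qquad
H:\ [uc][cv]\,r'\to x_c\,y_u\,y_v .
\end{gather*}
Put $L=R_1+R_3$ and $M=R_2+R_4$. Then $T=L'+M-L-M'$ is a periodic domain. We name two 3--cycles:
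\[
W=[uc][cv]\,p',\qquad W'=[uc'][c'v]\,p .
\]

Adding $w$ doubles the curves $\al_u$ and $\be_u$. It creates two further points, $\iota$ of type $uw$ near $d$ and $\iota'$ of type $wu$ near $d'$. The thin strips $A_\al$ between $\al_u,\al_w$ and $A_\be$ between $\be_u,\be_w$ are rectangles from $\iota\iota'$ to $x_ux_w$, so $\Theta=A_\al-A_\be$ is periodic. A block of kind (i) contains only points $z_1,\dots,z_{m-1}$ of type $c_jc_j$, numbered starting from $\del S$.

In the centre, $a$ and $\phi(a)$ meet at one interior point. Their segments from $d_0$ to this point cobound with $\ga_1,\dots,\ga_k$ a bigon $\Delta$ with $k$ holes. Near $d_0$, each $c_j$ enters $\Delta$ through its $\be$--side and each $\phi(c_j)$ through its $\al$--side. Number the $\ga_j$ so that $\phi(c_1),\dots,\phi(c_k)$ cross $a$ in this order, starting from $d_0$.

For $1\le j<k$, push a finger of $\phi(a)$ through $\Delta$ and across $a$, between $\phi(c_j)$ and $\phi(c_{j+1})$, avoiding the holes and the arcs $\phi(c_i)$. Now $\al_a\cap\be_a$ consists of points $\zeta_0=x_a,\eta_1,\zeta_1,\dots,\zeta_{k-1},\eta_k$, joined by bigons
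\begin{equation}\label{e:zigzag}
\zeta_0\xleftarrow{\ \Delta_1\ }\eta_1\longrightarrow\zeta_1\xleftarrow{\ \Delta_2\ }\eta_2\longrightarrow\cdots\longrightarrow\zeta_{k-1}\xleftarrow{\ \Delta_k\ }\eta_k .
\end{equation}
The bigon $\Delta_j$ has the single hole $\ga_j$. The unlabelled arrows are the tips of the fingers. The diagram in the centre does not depend on $m$.

\subsection*{The chain complex of the model}

A cycle of a generator determines a loop in $S$. For each arc $s$ of the cycle, go from the point on $s$ to an endpoint of $s$, and then along $\phi(s)$ to the next point. Changing the endpoint changes the homology class by $\pm\nu(s)$, where $\nu(s)=[\phi(s)-s]$. Two generators are joined by a domain exactly when their total classes agree modulo the $\nu(s)$, and periodic domains correspond to linear relations among the $\nu(s)$.

Orient the $\ga_j$ as $\del P$ and the holes as $\del S$, and divide $H_1(S)$ by all $\nu(s)$ with $s\ne c_1,\dots,c_k$. In each neck we then have $d+d'=2\ga$, and in case (iii) also $\ga_j=\ga_{j'}$. The quotient is free on the following classes: $\de=d_0+m_0\ga_0$; one class $\ga$ for each block; $\mu=d-\ga$ for each block with a neck; and a loop through each neck of kind (iii). In the quotient, with suitable orientations,
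\begin{equation}\label{e:nu}
\nu(c_j)=\de-d_j-m\ga_j ,
\end{equation}
where $d_j=\ga\pm\mu$ is the hole at which $c_j$ ends, and $d_j=0$ in case (i).

The classes \eqref{e:nu} are independent, so the periodic domains are spanned by the domains $T$ and $\Theta$ of the blocks. In particular the diagram is admissible. The Euler measure and the Maslov index vanish on $T$ and $\Theta$, hence so does $J_+$.

For a cycle in a block we use endpoints in that block. Its class is the sum of the following contributions, in which $w$ counts as $u$:
\begin{equation}\label{e:classes}
\begin{array}{c|c|c|c|c|c|c|c}
p,\ \iota,\ \iota'&y_u,\ y_v,\ r&r'&p'&z_i&z'_i&[sc][ct]&[sc'][c't]\\ \hline
0&\ga&\ga-\mu&-\mu&i\ga+\mu&i\ga-\mu&\ga+\mu&\ga-n_{st}\mu
\end{array}
\end{equation}
Here $n_{uv}=0$, $n_{uu}=n_{vv}=1$ and $n_{vu}=2$. In case (i), $z_i$ has class $i\ga$. Since $c$ is used only once, the total $\mu$--coefficient of the cycles in a block is at most $1$. By symmetry it is at least $-1$.

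For each block, let $G_\ell$ be spanned by the generators on its arcs which have class $\ell\ga$ and whose points, other than the $x_s$, lie in the block. Any two of them are joined by a domain in the block, and counting such domains makes $G_\ell$ a complex. We write $\bx\in G_0$ for the generator with no active arc. By \eqref{e:classes}, $G_1$ is spanned by $z_1$ in case (i) and by $y_u,y_v,W,W'$ in case (ii).

Let $G(i)$ be the tensor product over all blocks of the complexes $G_\ell$, where $\ell$ is the number of indices $j\le i$ belonging to the block.

\begin{lem}\label{l:complex}
For large $m$, the generators joined to $\bx$ by a domain span
\[
\bigoplus_{i=1}^k\eta_i\,G(i)\ \oplus\ \bigoplus_{i=0}^{k-1}\zeta_i\,G(i).
\]
The differential is given by
\[
\del(\zeta_ig)=\zeta_i\,\del g,\qquad \del(\eta_ig)=\eta_i\,\del g+\zeta_{i-1}\,U_ig+\zeta_i\,g,
\]
where $\zeta_k=0$. Here $U_i\colon G_\ell\to G_{\ell-1}$ is a chain map acting on the block at $\ga_i$. It counts the domains which equal $\Delta_i$ outside that block.
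\end{lem}

\begin{proof}
Let $\by$ be such a generator. A cycle of $\by$ meeting both the centre and a block would have to run through a neck of kind (iii). The class of $\by$ would then have intersection number $\pm1$ with the curve $f$ of that neck, whereas every $\nu(s)$ has intersection number zero with it. So each cycle lies in a block or in the centre.

For cycles in the centre we use the endpoints on $d_0$. The points $\eta_i$ and $\zeta_i$ have class $-(\ga_1+\dots+\ga_i)$. We claim that every other cycle of active arcs in the centre has positive $\de$--coefficient. To see this, cap off $\ga_1,\dots,\ga_k$, so that $\Delta$ becomes a disc and the coefficient becomes the clockwise winding number about $d_0$. Give the endpoints on $d_0$ clockwise coordinates $\theta_a=0$ and $\theta_{c_j}\in(0,1)$. A point of type $st\ne aa$ contributes $\theta_t$ if $s=a$. If $s\neq a$, it contributes $\theta_t-\theta_s>0$ when it precedes the crossing of $\phi(s)$ with $a$, and $1+\theta_t-\theta_s$ otherwise. This proves the claim.

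The class of $\by$ is $\sum t_j\nu(c_j)$ for some integers $t_j$. Its $\ga$--coefficients are bounded below independently of $m$, by \eqref{e:classes} and because the centre does not depend on $m$. So for large $m$, \eqref{e:nu} shows that the sum of the $t_j$ belonging to any one block is at most zero. On the other hand the $\de$--coefficient $\sum t_j$ is nonnegative. Hence all these sums vanish, and the only cycle in the centre is some $\eta_i$ or $\zeta_i$. In a block of kind (iii) the $\mu$--coefficient is then $\pm2t_j$, so $t_j=t_{j'}=0$ there as well. Thus the class of $\by$ is zero, which gives the first assertion.

Outside the blocks, a domain between two of these generators is the signed sum of the bigons along the corresponding path in \eqref{e:zigzag}. If the domain is nonnegative, the path is constant or is a single arrow. The domain is then a sum of pieces with disjoint supports, and each nonzero piece of a holomorphic curve can be translated separately. So in index one only one piece is nonzero. This gives the formulas, and $\del^2=0$ shows that $U_i$ is a chain map.
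\end{proof}

A generator of $G_\ell$ is joined to $\bx$ by a sequence of domains, each of which lies in the block or is of the type counted by some $U_j$. Define its \emph{weight} to be the total $J_+$ of the sequence. A block with $\ell\in\{1,2\}$ indices is \emph{good} if there is a cycle $e\in G_\ell$, all of whose terms have weight $2\ell$, which is sent to $\bx$ by the composition of the maps $U_j$ of the block.

\begin{prop}\label{p:good}
If $m$ is large and all blocks are good, then $\bx$ is a boundary and $o(S,\phi,\ba)\le k$.
\end{prop}

\begin{proof}
Let $E_k\in G(k)$ be the product of the cycles $e$, and set $E_{i-1}=U_iE_i$. By Lemma~\ref{l:complex}, the chain $b=\sum_{i=1}^k\eta_iE_i$ satisfies $\del b=\zeta_0E_0=\bx$.

Write $J_+(\by)$ for the value of $J_+$ on any domain from $\by$ to $\bx$. It equals $2k$ on the terms of $\eta_kE_k$. It does not increase along holomorphic curves, and it is unchanged across the tips of the fingers. So $J_+(\by)\le2k$ for every term $\by$ of $b$. Multiplying each term by $\hbar^{k-J_+(\by)/2}$ gives a chain whose image under $\del_\hbar$ is $\hbar^k\bx$.
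\end{proof}

To compute $U_j$ we count annuli by the method of \cite[Lemma~3.4]{OS2}. We put the curves in generic position and use a small generic perturbation of a split complex structure. For domains with coefficients $0$ and $1$, the count can then be made with the split structure \cite[Proposition~3.9]{OS1}.

Let $D$ be an embedded annulus with exactly one obtuse corner, lying on its inner boundary. The source of a holomorphic representative is $D$ slit from this corner along the $\al$-- or the $\be$--curve, and the possible slits form an open interval. On the slit annulus, take the bounded harmonic function equal to $0$ on the $\al$--edges and to $1$ on the $\be$--edges. It is the imaginary part of a holomorphic map to the strip exactly when its \emph{flux} through the core circle is zero.

So the count modulo two is determined by the signs of the flux at the two ends of the interval, where the slit reaches $\del D$. If the slit reaches the outer boundary, the flux tends to infinity, with opposite signs for $\al$-- and $\be$--slits. We take the sign to be positive for $\al$--slits. If the slit reaches the inner boundary, it splits off a disc, and the flux tends to the flux $\Phi(D_0)$ of the remaining annulus $D_0$. Generically $\Phi(D_0)\neq0$.

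\begin{prop}\label{p:blocks}
Blocks of kinds {\rm(i)} and {\rm(ii)} are good, with $e=z_1$ and $e=W+W'$ respectively.
\end{prop}

\begin{proof}
In case (i), the only domain from $\eta_jz_1$ to $\zeta_{j-1}\bx$ is an annulus with $J_+=2$ and obtuse corner $z_1$. Its two slits follow $c_j$ and $\phi(c_j)$ to the outer boundary. Hence $U_jz_1=\bx$.

In case (ii), the nonzero nonnegative domains between generators of $G_1$ are the embedded hexagons
\[
H+L':W\to y_u,\quad H+M':W\to y_v,\quad H'+L:W'\to y_u,\quad H'+M:W'\to y_v ,
\]
as one sees by adding multiples of $T$ to these domains and to their differences. Each counts once and has $J_+=0$. Therefore $W+W'$ is a cycle.

Let $O$ be the annulus obtained by extending $\Delta_j$ into the block, up to the loop through $p$ and $r$. It goes from $\eta_jr$ to $\zeta_{j-1}p$. The annuli $O+M$ and $O+L$ go from $\eta_jy_u$ and $\eta_jy_v$ to $\zeta_{j-1}\bx$. Adding the hexagons and multiples of $T$, we find exactly three nonnegative domains from $\eta_jW$ or $\eta_jW'$ to $\zeta_{j-1}\bx$. Each is an embedded annulus with seven acute corners and one obtuse corner, so it has index one and $J_+=1+3-2=2$. Their slits and limiting fluxes are as follows.
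\[
\begin{array}{l|c|c|l|l}
\text{domain}&\text{from}&\text{corner}&\text{one end}&\text{other end}\\ \hline
O+M+H+L'&W&[uc]&\al_c\text{ outwards}:\ +\infty&\be_u\text{ to }y_u:\ \Phi(O+M)\\
O+L+M+H'&W'&p&\al_u\text{ to }y_u:\ \Phi(O+M)&\be_v\text{ to }y_v:\ \Phi(O+L)\\
O+L+H+M'&W&[cv]&\al_v\text{ to }y_v:\ \Phi(O+L)&\be_c\text{ outwards}:\ -\infty
\end{array}
\]
The three intervals fit together into one, along which the flux goes from $+\infty$ to $-\infty$. So the total count is odd, and $U_j(W+W')=\bx$.
\end{proof}

Together with the facts listed in Section~\ref{s:second}, Propositions~\ref{p:model}, \ref{p:good} and~\ref{p:blocks} give the following statement for tight structures. It is known for overtwisted ones.

\begin{prop}\label{p:noself}
Suppose that $(Y,\xi)$ contains a planar $k$--torsion domain whose planar open book is not summed with itself. Then $c(Y,\xi)=0$ and $\ord(Y,\xi)\le k$. \qed
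\end{prop}

\section{Proofs of Theorems~\ref{t:main}, \ref{t:lower} and~\ref{t:values}}\label{s:fourth}

\subsection*{Proof of Theorem~\ref{t:lower}}

Fix a supporting open book $(S,\phi)$, a system $\ba$ of $n$ arcs containing a basis, and an integer $1\le k\le\rho(\la)$. Write $CF(\phi)$ for the complex with differential $\del_\hbar$. Let $\al_s'$ be the $\be$--curves of the identity monodromy. Each $\al'_s$ is a push--off of $\al_s$ which bounds two bigons with it, and the differential of $CF(\mathrm{id})$ is zero. We shall construct an $\F[\hbar]$--linear chain map
\begin{equation}\label{e:map}
\Psi\colon CF(\phi)/\hbar^k\longrightarrow CF(\mathrm{id})/\hbar^k\qquad\text{with}\qquad\Psi(\bx)=\bx .
\end{equation}
Then for $j<k$ the chain $\hbar^j\bx$ cannot be a boundary modulo $\hbar^{j+1}$. So $o(S,\phi,\ba)\ge k$, as required.

\smallskip\noindent\emph{The cobordism.}
Let $S_0\subset S_1\subset S$ be obtained by removing collars. Choose a 1--form $\sigma$ on $\Si$ with $d\sigma>0$ which is positive on $\del S_1$. By adding closed forms supported in the handles we make the curves $\al_s$ exact, and we take the $\al'_s$ to be Hamiltonian push--offs. By Moser's argument and a correction of the flux, we may isotope $\phi$ so that $\phi^*\sigma-\sigma=dh$, with $\phi$ and $h$ supported in $S_0$. The curves $\be_s=\phi(\al'_s)$ are then exact, so the diagram is admissible.

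Let $\mathcal B=\R\times[0,1]$, let $\mathcal D\subset\mathcal B$ be a small round disc, and cut $\mathcal B$ from the centre of $\mathcal D$ to the top edge. Over the complement of this centre, form the flat $\Si$--bundle which is trivial off the cut and has counterclockwise monodromy $\phi$. Its subbundle with fibre $\Si\setminus S_0$ extends trivially over $\mathcal B$. Interpolating between $\sigma$ and $\sigma+dh$ by an exact form near the cut, and adding $K$ times the radial Liouville form of $\mathcal B$, we obtain a primitive of the symplectic form $\Omega=d\sigma+K\omega_{\mathcal B}$.

Consider the part of the bundle with fibre $S_1$ over $\mathcal D$, with its corners rounded. For large $K$ the Liouville field points out of it, and the contact form induced on its boundary is supported by $(S,\phi)$. By \cite{Gi} this boundary is $(Y,\xi)$. Replace the inside by the negative half of the symplectization. We get an exact symplectic manifold $X$ with two strip--like ends and one concave end, which we model on a small multiple of $\la$.

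Over the bottom edge of $\mathcal B$ we have the exact Lagrangian cylinders $\al_s\times\R$. Over the top edge we have exact Lagrangian cylinders which are swept out by $\be_s$ on the left of the cut and by $\al'_s$ on its right. The left end of $X$ therefore corresponds to $CF(\phi)$, and the right end to $CF(\mathrm{id})$.

Stokes' theorem bounds the energy of the curves considered below. Hence it bounds the periods of the Reeb orbits in their limits, uniformly for contact forms near $\la$. Replace $\la$ by a nearby nondegenerate form. By the Arzel\`a--Ascoli theorem, each of its orbits within the bound is freely homotopic to a closed Reeb orbit of the original form.

\smallskip\noindent\emph{The map.}
Choose a generic tame almost complex structure on $X$ with the following properties. It is cylindrical on the concave end. On the strip--like ends it agrees with generic structures as in \cite{Li}. On $(\Si\setminus S_1)\times\mathcal B$ and over a neighbourhood of $\del\mathcal B$, it is the sum of the complex structure of $\mathcal B$ and a family of complex structures on the fibres. By positivity of intersections and the open mapping theorem, curves cannot escape through the boundary of $X$.

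We consider holomorphic curves $C$ in $X$ with no interior punctures and no closed components, whose boundary consists of one arc on each of the $2n$ cylinders, and which converge to generators $\by$ on the left and $\by'$ on the right. Set
\[
w(C)=\tfrac12\bigl(n-\chi(C)+|\by|-|\by'|\bigr).
\]
The second equality in \eqref{e:weight} is purely topological, so it holds for $w(C)$. Moreover $w$ is additive under breaking along the strip--like ends. Define $\Psi$ by counting the embedded curves of index zero with $w(C)<k$, each with the factor $\hbar^{w(C)}$.

\smallskip\noindent\emph{Compactness.}
Take a sequence of such embedded curves, of index zero or one, with $w<k$. Their topology and energy are bounded, so a subsequence converges to a holomorphic building \cite{BEHWZ}, \cite[\S7]{Li}.

Suppose that the building has a level in $\R\times Y$. A connected component of the lowest such level has no negative ends. It corresponds to a subsurface $C_0\subset\widehat C$, of genus $g$ with $b$ boundary circles, and $g+b-1\ge\rho(\la)$. Let $q$ be the number of components of the complement of $C_0$ in the component of $\widehat C$ containing it. None of them is bounded by circles of $\del C_0$ alone, since by Stokes' theorem a building with only negative ends cannot exist. So each contains a boundary arc of $C$, and therefore a boundary circle coming from $\by$. This component of $\widehat C$ thus has genus at least $g+b-q$ and at least $q$ such circles. By \eqref{e:weight},
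\[
w\ge(g+b-q)+q-1\ge\rho(\la)\ge k,
\]
a contradiction. Hence nothing escapes into the concave end.

The remaining degenerations are treated as in \cite{Li}. By exactness, components without punctures are constant. Every other component is somewhere injective, because the asymptotic chords at each end are distinct. Such components are regular for generic data. In a fixed relative homology class the index is $-\chi$ plus a constant. If the limit had nodes, then normalizing it and discarding the constant components would raise $\chi$. The increase is even, because $w$ is an integer. The total index would then be negative, which is impossible. Finally, each level is embedded by positivity of intersections.

It follows that the index zero spaces are finite. The ends of the index one spaces consist of a curve counted by $\Psi$ and a curve counted by one of the two differentials. Conversely, such pairs glue to embedded curves \cite[Appendix~A]{Li}. Hence $\Psi$ is a chain map modulo $\hbar^k$.

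Over the handles of $\Si$ the cobordism is a product, and the strips $\{z\}\times\mathcal B$ are holomorphic. So the argument for \eqref{e:persist} applies. The only curve starting at $\bx$ is the union of the strips $\{x_s\}\times\mathcal B$, which is regular and has $w=0$. This proves \eqref{e:map}.

If $(Y,\xi)$ has an exact filling, we use it in place of the concave end. The same construction then gives \eqref{e:map} for every $k$, so $\ord(Y,\xi)=\infty$. \qed

\subsection*{Proof of Theorem~\ref{t:main}}

If $\Tor(Y,\xi)>0$ then $Y$ contains a planar $1$--torsion domain. Its planar page is an annulus, and at least one of its two boundary components is summed with another open book. So it is not summed with itself, and Proposition~\ref{p:noself} gives $\ord(Y,\xi)\le1$. A contact form without contractible Reeb orbits has $\rho\ge1$, so the second statement follows from Theorem~\ref{t:lower}. \qed

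\subsection*{Proof of Theorem~\ref{t:values}}

For $k=0$ take any overtwisted structure. For $k\ge1$, let $P$ be planar with boundary $\ga_0\cup\dots\cup\ga_k$, and let $Q_0,\dots,Q_k$ have genus $k$ and connected boundary. Let $(Y_k,\xi_k)$ be obtained by summing $(P,\mathrm{id})$ along each $\ga_j$ with $(Q_j,\tau_{\del Q_j})$. By Proposition~\ref{p:noself}, $c(Y_k,\xi_k)=0$ and $\ord(Y_k,\xi_k)\le k$. It remains to find a contact form with $\rho\ge k$.

The summing tori $T_j$ cut $Y_k$ into $P\times S^1$ and the pieces $Q_j\times S^1$. Because of the boundary twist, the classes $h$ and $h_j$ of the respective circle factors satisfy $h+h_j=\ga_j$ in $H_1(T_j)$. Near $T_j$ use angular coordinates with $\ga_j=\del_\theta$ and $h=\del_t$, and take the contact form $F\,d\theta+G\,dt$. Here $(F,G)$ traces a convex curve in the half--plane $F>0$ which starts along the line $G=1$, crosses $G=0$ vertically at $T_j$, and ends along a line on which $F-G$ is constant. Extend this form over the pieces so that the Reeb field is tangent to the circle factors. The result defines $\xi_k$. Each closed Reeb orbit is homotopic to a curve in some $T_j$ whose class is a nonzero element of the cone spanned by $h$ and $h_j$.

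Consider a surface as in the definition of $\rho$, with its boundary moved into the tori in this way. Let $\del_j\in H_1(T_j)$ be the total class of its boundary on $T_j$. Decomposing its class in $H_2(Y_k,\bigcup T_j)$ along the pieces gives
\[
\del_j=(n+n_j)\ga_j+s_jh,\qquad\textstyle\sum_js_j=0,
\]
where $n$ and $n_j$ are the degrees of its projections to $P$ and to $Q_j$.

If some $n_j\neq0$, the capped surface maps with nonzero degree to $Q_j/\del Q_j$, so $g\ge k$. Otherwise $\del_j=(n+s_j)h+nh_j$ for all $j$. If $n$ were zero, the $s_j$ would be nonnegative and hence zero. Then every $\del_j$ would vanish, which is impossible since $b\geq1$. Therefore $n\ne0$, every $\del_j$ is nonzero, and $b\ge k+1$. In both cases $g+b-1\ge k$, and Theorem~\ref{t:lower} applies. \qed

\section{Proof of Theorem~\ref{t:planar}}\label{s:fifth}

By Propositions~\ref{p:model}, \ref{p:good} and~\ref{p:blocks}, it is enough to show that a block of kind (iii) is good. Let $j<j'$ be its indices. We shall compute $U_jU_{j'}$ indirectly, with twisted coefficients. Thus we work over $\F[t,t^{-1}]$, and count a domain with the factor $t^i$, where $i$ is its coefficient at $R_4$.

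By \eqref{e:persist}, the generators in which $w$ is not active form the complex of the diagram without $w$. There
\begin{equation}\label{e:twisted}
\del W=y_u+y_v,\qquad\del W'=y_u+t\,y_v .
\end{equation}
The generators $V=[uc][cv]\,r'$ and $V'=[uc'][c'v]\,r$ of $G_2$ both have boundary $y_uy_v$, given by $H$ and $H'$. So $K=V+V'$ is a cycle. Let $C,C'\subset G_2$ be the subcomplexes in which $c'$, respectively $c$, is not active.

\begin{lem}\label{l:double}
The differential of $G_0$ is zero, the homology of $G_1$ is a torsion module, and $C$ and $C'$ are acyclic.
\end{lem}

\begin{proof}
Each of these complexes is a spin$^c$ summand of a sutured Floer complex, obtained by keeping only the relevant curves and puncturing the regions not contained in the block. Sliding $\al_w$ over $\al_u$ and $\be_w$ over $\be_u$ turns them into small circles around a boundary component of $\Si$. Since $\Theta$ misses $R_4$, it follows that adding $w$ replaces the homology by two copies of itself.

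Without $w$, the complex $G_0$ is spanned by $\bx$, the complex $G_1$ is given by \eqref{e:twisted}, and $C$ and $C'$ are $V\to y_uy_v$ and $V'\to y_uy_v$. With $w$, the complex $G_0$ has just the two generators $\bx$ and $\iota\iota'$. The lemma follows.
\end{proof}

\begin{lem}\label{l:UK}
We have $U_{j'}K=f_u\,y_u+f_v\,y_v$, where $f_u(1)+f_v(1)=1$.
\end{lem}

\begin{proof}
We may ignore $w$, and by symmetry we may compute on the side of $c$. As in Proposition~\ref{p:blocks}, the nonnegative domains of index one are annuli with one obtuse corner:
\[
\begin{array}{l|c|c|c}
\text{domain}&\text{generators}&\text{corner}&\text{limiting fluxes}\\ \hline
O+M+H&V\to y_v&[uc]&+\infty,\ \ \Phi(O+M)\\
O+M+H'&V'\to y_v&r&\Phi(O+M),\ \ \Phi(O)\\
O+L+H'&V'\to y_u&r&\Phi(O),\ \ \Phi(O+L)\\
O+L+H&V\to y_u&[cv]&\Phi(O+L),\ \ -\infty
\end{array}
\]
Again the intervals fit together, so the total count is odd.
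\end{proof}

From now on, a subscript $u$ or $w$ on $p,p',V,W$ indicates which of the two parallel arcs is used. The strips $A_\al$ and $A_\be$ cross in a square from $y_{uw}y_{wu}$ to $y_uy_w$, where $y_{st}$ has type $st$ and $y_s=y_{ss}$. The regions $M,H,M',H'$ touch this square at $y_{uw},y_w,y_{wu},y_u$ respectively. The rotation now exchanges $u$ and $w$.

By \eqref{e:classes}, the generators of $C$ are:
\begin{enumerate}
\item[(a)] $y_uy_v$, $y_wy_v$ and $y_uy_w$;
\item[(b)] $y_{uw}y_{wu}$, $\iota\,y_{wu}y_v$, $\iota'y_{uw}y_v$, $V_u$, $V_w$, $W_wy_u$ and $W_uy_w$;
\item[(c)] four 4--cycles on $u,v,w,c$, each containing exactly one of $p'_u,p'_w,\iota,\iota'$.
\end{enumerate}
Subrectangles of the two strips join each of $\iota\,y_{wu}$ and $\iota'y_{uw}$ to both $y_u$ and $y_w$. Using these, the square, and the hexagons of Section~\ref{s:third}, we can normalize the Maslov grading to be $0$ on (a) and $1$ on (b), with one exception. The generator $W_uy_w$ has grading $3$, because its hexagons contain $y_w$ in their interior. In the homology of $C\cap C'$, the same rectangles give
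\begin{equation}\label{e:rel}
[y_uy_w]=0,\qquad[y_uy_v]=[y_wy_v].
\end{equation}
Consider the two 5--cycles
\[
Z=p_u\,[uc'][c'w][wc][cv],\qquad Z'=p'_w\,[wc][cu][uc'][c'v],
\]
which lie in $G_2$ and are exchanged by the rotation.

\begin{lem}\label{l:E}
There is a chain $E\in G_2$, all of whose terms have weight $4$, with $\del E=(1+t)K$.
\end{lem}

\begin{proof}
We first consider the terms of $\del Z$ in which both $c$ and $c'$ are active. Their domains miss $H$ and $H'$, which have corners at $x_c$ and $x_{c'}$. By \eqref{e:classes} they have no corner at $z_i$ or $z_i'$ with $i\ge2$. So, besides the strips and the regions $R_i,R_i'$, they can only cover the rectangle from $[vc][cu]$ to $p\,z_1$ and its rotated copy. All these regions are rectangles, so by \cite{SW} the domains are empty embedded rectangles.

One such rectangle is $R_1$, which takes $Z$ to $[cu][uc'][c'w][wc]$. There is no other. Indeed, $Z$ contains no point $y$, which excludes $R_3,R_4,R_3',R_4'$. A rectangle starting at $p_u[wc]$ would need a point of type $wu$ near $d$, and one starting at $[uc'][c'w]$ would need a point of type $uw$ near $d'$. The subrectangles of the strips with two corners in $Z$ end at $Z$ rather than start there. By symmetry $Z'$ contributes the same term, and so
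\[
\del(Z+Z')\in C+C'.
\]

Next we find the terms of $\del(Z+Z')$ in which $c$ is active, and also $\del(W_wy_u)$. Outside the strips, and up to multiples of $T$, the relevant domains are:
\[
\begin{array}{l|l}
Z\to \underline{V_w}\text{ or }V_u&M+H'+R_3'\\
Z\to W_wy_u&M+H'+R_3'-M'\\
Z'\to \underline{W_wy_u}&H'+R_3\\
Z'\to V_w\text{ or }V_u&H'+R_3+M'\\
W_wy_u\to \underline{y_uy_v}\text{ or }y_wy_v&H+M'
\end{array}
\]
In the three underlined cases the domain is an empty embedded hexagon. Thus $Z$ and $Z'$ have grading $2$, and $W_uy_w$ cannot occur in their boundaries.

Adding a nonzero multiple of $T$ makes the coefficient of $R_1$ or $R_1'$ negative, so the second row contributes nothing. For the other cases, look at the two rectangles of $A_\al$ adjacent to $R_3$ and $R_3'$, and at the rectangle of $A_\be$ between $H$ and $R_4$. The three hexagons vanish on all of them. The remaining domains are obtained from the hexagons by adding domains $V_w\to V_u$, $W_wy_u\to V_w$ or $y_u\to y_w$. Each of these can be chosen to be $-1$ on one of the two rectangles of $A_\al$, and zero on the other and on the rectangle of $A_\be$. No multiple of $\Theta$ then makes the sum nonnegative. Hence only the three hexagons count.

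So the terms of $\del(Z+Z')$ in which $c$ is active are $t\,V_w+W_wy_u$. By Lemma~\ref{l:double}, the Mayer--Vietoris map $H_1(C+C')\to H_0(C\cap C')$ is an isomorphism. It sends $K$ to $[y_uy_v]$, and by \eqref{e:rel} it sends $\del(Z+Z')$ to
\[
[\del(t\,V_w+W_wy_u)]=(1+t)[y_uy_v].
\]
Therefore there is a chain $A\in C+C'$ of grading $2$ such that $E=Z+Z'+A$ has boundary $(1+t)K$.

It remains to compute the weights. The hexagon from $Z$ to $V_w$ has $J_+=0$, the annuli in Lemma~\ref{l:UK} have $J_+=2$, and $y_v$ has weight $2$. Hence $Z$ has weight $4$.

For a generator $\by$, let $N(\by)$ be the number of its points among the $x_s$, $p_s$, $p'_s$, $\iota$ and $\iota'$. The identity $2e(D)=N(\by)-N(\by')$ can be checked region by region on the $R_i$, on $H$, on their rotated copies, and on the rectangles of the strips. So two generators of the same grading which contain no $z_i$ or $z_i'$ have the same weight, provided that $N(\by)-|\by|$ is the same for both. The terms of $A$ are of type (c) or are rotated copies of these. Thus every term of $E$ has a single cycle of active arcs, containing exactly one point counted by $N$. Hence $N(\by)-|\by|=0$ for all of them, and they all have weight $4$.
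\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:planar}]
By Lemmas~\ref{l:UK} and~\ref{l:E}, $\del\,U_{j'}E=(1+t)(f_uy_u+f_vy_v)$. In view of \eqref{e:twisted}, the chain
\[
U_{j'}E+(f_u+f_v)(W+W')+(1+t)f_u\,W
\]
is a cycle in $G_1$. By Lemma~\ref{l:double}, a nonzero multiple of it is a boundary, and $G_0$ is free with zero differential. So $U_j$ sends this cycle to zero.

Now set $t=1$. Then $E$ becomes a cycle $e$ whose terms have weight $4$, and the computation in Proposition~\ref{p:blocks} gives
\[
U_jU_{j'}e=U_j(W+W')=\bx .
\]
Thus blocks of kind (iii) are good, and the theorem follows.
\end{proof}

\end{document}
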